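\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\PP{{\mathbf P}}
\def\Qb{\bar{\Q}}
\def\M{{\mathcal M}}
\def\h{{\mathfrak h}}
\def\spp{{\mathfrak{sp}}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\GL{\mathrm{GL}}
\def\Sp{\mathrm{Sp}}
\def\GSp{\mathrm{GSp}}
\def\geo{\mathrm{geo}}
\def\dist{\mathrm{dist}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Open image theorems in higher dimension]{Open image theorems over bases of higher dimension and hyperelliptic jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho$ be any $\ell$-adic representation of the fundamental group of a smooth variety over a number field. Consider the points of bounded degree that lie within $H^{-\eps}$ of a fixed algebraic point, where $H$ is the height. We prove that, outside a proper Zariski closed set, their Galois images have bounded index in the image of $\rho$. The bound is explicit and independent of $\rho$ and $\ell$. We also prove that for every polynomial $u(x)$ of degree at least $3$ without multiple roots, the jacobian of $y^2=(x-t_1)(x-t_2)u(x)$ has big monodromy for all pairs of integers $(t_1,t_2)$ outside finitely many curves. No condition on Galois groups or on reduction is imposed.
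\end{abstract}

\maketitle

\section{Statements}
\label{intro}

Throughout, $\Qb$ is the algebraic closure of $\Q$ in $\C$ and $K\subset\Qb$ is a number field. Varieties are geometrically irreducible and have positive dimension. The {\sl degree} of a $\Qb$-point $x$ of a variety over $K$ is $[K(x):\Q]$. Absolute values on $\Qb$ extend the usual or a $p$-adic absolute value of $\Q$.

On a projective variety $X\subset\PP^n$ we have the absolute logarithmic height $h$, and we put $H=e^h$. If a closed subscheme $Z\subset X$ is defined by forms $f_j$ and $v$ is an absolute value, put
$$\dist_v(x,Z)=\max_j \frac{|f_j(x)|_v}{\|x\|_v^{\deg f_j}},\qquad \lambda_{Z,v}(x)=-\log\dist_v(x,Z).$$
We use the standard properties of these Weil functions and of heights \cite{BG}.

Let $U$ be a smooth variety over $K$ and $\rho:\pi_1(U)\to\GL_n(\Z_\ell)$ a continuous representation. Denote its image by $G$, and the image of $\pi_1(U_{\Qb})$ by $G^{\geo}$. A point $x\in U(\Qb)$ determines, up to conjugacy, the image $G_x\subset G$ of $\Gal(\Qb/K(x))$.

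A principally polarized abelian variety $A$ of dimension $g$ over a number field has {\sl big monodromy} if the Galois image on its Tate module $T_\ell(A)$ is open in $\GSp_{2g}(\Z_\ell)$ for one prime $\ell$. The image is then open for every $\ell$ and equals $\GSp_{2g}(\Z_\ell)$ for almost all $\ell$ \cite{LP,CM}, and the ring $\End(A)$ of $\Qb$-endomorphisms is $\Z$. This property depends only on $A_{\Qb}$.

Building on work of Hall \cite{Hall}, Zarhin proved a theorem whose number field case reads as follows.

\begin{thm}[{\cite[Theorem 1.3]{Z}}]
\label{zarhin}
Let $u(x)\in K[x]$ have degree $2g\ge6$ and Galois group $\mathbf S_{2g}$ or $\mathbf A_{2g}$, and let $t_1\ne t_2$ be elements of $K$. Suppose that at some prime of odd residue characteristic $u,t_1,t_2$ are integral, the reduction of $u$ has $2g$ distinct roots, $t_1\equiv t_2$ and $u(t_1)\not\equiv0$. Then the jacobian of $y^2=(x-t_1)(x-t_2)u(x)$ has big monodromy.
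\end{thm}

Behind such criteria lies the question of describing all fibers of a family whose Galois image is smaller than the generic one. Cadoret and Tamagawa answered it when the base is a curve.

\begin{thm}[\cite{CT}]
\label{ct}
Suppose that $U$ is a curve and that $\rho$ comes from the cohomology of a smooth proper $U$-scheme. For every $d$ the index $[G:G_x]$ is bounded on all but finitely many points $x$ of degree $\le d$.
\end{thm}

When $\dim U>1$, one expects the same with ``finitely many points'' replaced by ``a proper Zariski closed set''. This is open in general, since the proof of Theorem \ref{ct} uses Faltings' theorems on rational points of curves and their symmetric powers. Hilbert irreducibility only shows that the exceptions are rare (\cite[Sect.\ 10.6]{Serre}, \cite{LSTX,Zywina}).

We obtain the expected conclusion for two kinds of points. The first result holds in every dimension and for every representation, geometric or not.

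\begin{thm}
\label{mainGEN}
Let $X\subset\PP^n$ be a projective variety of dimension $r$ over $K$, let $U\subset X$ be a smooth dense open subset, and let $\rho$ be a continuous $\ell$-adic representation of $\pi_1(U)$. Fix $\alpha\in U(\Qb)$, an absolute value $v$, an integer $d\ge1$ and $\eps>0$. Then there is a proper Zariski closed set $\Sigma\subset X$ such that
$$[G:G_x]\le d\left(\frac{d(rd+1)}{\eps}\right)^r$$
for every point $x\in U\setminus\Sigma$ of degree $\le d$ with $\dist_v(x,\alpha)\le H(x)^{-\eps}$.
\end{thm}

\begin{rem}
The order of growth $\eps^{-r}$ cannot be improved. Take the Kummer representation of $U=\mathbf G_m^r$ over $\Q$ and $\alpha=(1,\dots,1)$, and let $m$ be a power of $\ell$. Consider the points with coordinates $(1+b_j/a)^m$, where $a$ is a large integer and the $b_j$ are integers with $|b_j|\le\sqrt a$. They are Zariski dense, they satisfy the hypothesis with $\eps=1/(3m)$, and they have $[G:G_x]\ge m^r$.
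\end{rem}

The second result concerns the family of Theorem \ref{zarhin}, now with arbitrary $u$. Let $u(x)\in K[x]$ have degree $m\ge3$ and no multiple roots. Let $R\subset\PP^1(\Qb)$ consist of its roots, together with $\infty$ if $m$ is odd, and write $\#(R)=2g$. For $t=(t_1,t_2)$ with $(t_1-t_2)u(t_1)u(t_2)\ne0$, the curve
$$C_t:\ y^2=(x-t_1)(x-t_2)u(x)$$
has genus $g\ge2$. We denote its jacobian by $J_t$.

Let $Z=\{(a,a)\mid a\in R\}\subset\PP^1\times\PP^1$. If $t$ is defined over a number field $F\supset K$, put
$$\gamma(t)=\sum_{w\text{ finite}}\frac{[F_w:\Q_w]}{[F:\Q]}\,\lambda_{Z,w}(t).$$
This is the logarithmic greatest common divisor of $t_1-t_2$ and $u(t_1)$. For instance, if $u\in\Z[x]$ and $t_i=p_i/q_i$ in lowest terms, then
$$\gamma(t)=\log\gcd\bigl(p_1q_2-p_2q_1,\ q_1^{2g}u(p_1/q_1)\bigr)+O(1).$$

\begin{thm}
\label{mainTWO}
Let $u(x)\in K[x]$ be any polynomial of degree $m\ge3$ without multiple roots.
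\begin{itemize}
\item[(i)] The pairs $t\in\Z^2$ for which $J_t$ does not have big monodromy lie on finitely many algebraic curves.
\item[(ii)] Let $d\ge1$ and $\eps>0$. Outside finitely many algebraic curves, $J_t$ has big monodromy for every $t\in\Qb^2$ of degree $\le d$ such that
$$\gamma(t)\le(1-\eps)\bigl(h(t_1)+h(t_2)\bigr).$$
\end{itemize}
\end{thm}

Thus the hypothesis on the Galois group in Theorem \ref{zarhin} may be dropped, outside finitely many curves, once the primes that divide $t_1-t_2$ but not $u(t_1)$ account for a fixed positive proportion of the height. For integers no arithmetic condition is needed at all.

\begin{ex}
Let $u(x)=x^3-x$. For $t\in\Z^2$ all points of order $2$ of $J_t$ are rational, so the Galois action on them carries no information. Nevertheless there is a nonzero polynomial $\Phi(T_1,T_2)$ such that $J_t$ has big monodromy whenever $t\in\Z^2$ and $\Phi(t)\ne0$. Exceptional curves do occur: if $t_1+t_2=0$ then $(x,y)\mapsto(-x,\sqrt{-1}\,y)$ is an automorphism of $C_t$ of order $4$.
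\end{ex}

With more parameters we prove the following.

\begin{thm}
\label{mainMANY}
Let $u$ be as in Theorem \ref{mainTWO}. Fix $r\ge2$, $d\ge1$, $\eps>0$ and an absolute value $v$. Outside a proper Zariski closed set, the jacobian of
$$y^2=(x-t_1)\cdots(x-t_r)u(x)$$
has big monodromy for every $t\in\Qb^r$ of degree $\le d$ with $\min_j|t_j|_v\ge\max_jH(t_j)^{\eps}$.
\end{thm}

\begin{rem}
The proofs lift exceptional points to a cover of large degree on which the preimage of a given divisor breaks into many small disjoint pieces. The passage to a finite cover through the Frattini subgroup is due to Serre \cite{Serre} and is also used in \cite{CT}. Applying the subspace theorem to sections filtered by order of vanishing goes back to Faltings--W\"ustholz \cite{FW} and Corvaja--Zannier \cite{CZ}. McKinnon and Roth \cite{MR} used unramified covers to strengthen Roth's theorem on varieties. At the finite places we use Runge's method, as in \cite{Levin,BP}.

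Andr\'e's $G$-function method \cite{Andre} is a different way to exploit the proximity of a fiber to a fixed one. For recent results in that direction, which rest on one-parameter families, see Daw--Orr \cite{DO} and Baldi--Binyamini--Urbanik \cite{BBU}.
\end{rem}

Section \ref{lie} shows that failure of big monodromy is detected by a form of degree $2$ or $4$. Section \ref{dioph} contains the Diophantine estimates, and Section \ref{AV} applies them to abelian schemes. The local monodromy of our families is computed in Section \ref{hyper}. The three theorems are proved in Section \ref{proofs}. Section \ref{conclude} lists some consequences and says what remains open.

\section{Subalgebras of the symplectic Lie algebra}
\label{lie}

Let $V$ be a vector space of dimension $2g\ge4$ over a field of characteristic $0$, with a nondegenerate alternating form $e$. We use the following known fact (\cite{GQS}; see also \cite[Sect.\ 4]{Z}): {\sl an absolutely irreducible Lie subalgebra of $\spp(V)$ that contains an operator of rank one equals $\spp(V)$.}

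\begin{lem}
\label{tensor}
Let $\h\ne\spp(V)$ be a Lie subalgebra of $\spp(V)$ that acts semisimply on $V$. Then $\h$ annihilates either an alternating form not proportional to $e$, or a nonzero quartic form.
\end{lem}

\begin{proof}
We may assume that the field is algebraically closed. Let $W\subset V$ be a simple submodule. It is either isotropic or nondegenerate.

If $W$ is isotropic, choose an invariant complement $W'$ of $W^{\perp}$. Then $V=W\oplus W'\oplus(W\oplus W')^{\perp}$, and $v\mapsto e(v_W,v_{W'})^2$ is a nonzero invariant quartic form. If $W\ne V$ is nondegenerate, pull back $e|_W$ by the orthogonal projection onto $W$.

Now let $W=V$, so that $\h$ is semisimple. Define $\mu(v)\in\h^*$ by $\mu(v)(Y)=e(Yv,v)$, and put $P(v)=(\mu(v),\mu(v))$, using the dual of the Killing form. This is an invariant quartic form. Let $\omega$ be the highest weight of $V$, and let $v_{\pm}$ be vectors of weights $\pm\omega$ with $e(v_+,v_-)=1$.

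Every weight has length at most that of $\omega$. Hence $\nu$ and $\nu+2\omega$ are both weights only for $\nu=-\omega$. If $2\omega$ were a root, its root vector would therefore have rank one, and $\h$ would be $\spp(V)$. So $\pm2\omega$ are not roots. It follows that $\mu(v_++v_-)$ vanishes on all root vectors. On the Cartan subalgebra it equals $2\omega$. Thus $P(v_++v_-)=4(\omega,\omega)\ne0$.
\end{proof}

\section{Points of bounded degree near a divisor}
\label{dioph}

A sequence of $\Qb$-points of a variety is {\sl generic} if every proper closed subset contains only finitely many of its terms. There are countably many closed subsets over $\Qb$, so every Zariski dense set of $\Qb$-points contains a generic sequence. A generic sequence stays generic if each term is replaced by any of its conjugates over the ground field. If its terms have bounded degree, their heights tend to infinity.

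We use the subspace theorem of Schmidt and Schlickewei in the following form \cite[Sect.\ 7.2]{BG}. {\sl If $F_1,\dots,F_q$ are linearly independent linear forms in $q$ variables over $\Qb$, then the points $z\in\PP^{q-1}(\Q)$ with
$$\prod_j\bigl(|F_j(z)|_v/\|z\|_v\bigr)\le H(z)^{-q-1}$$
lie in finitely many hyperplanes.}

What matters in the next lemma is that the bound depends neither on $Y$ nor on the field of definition of $s$.

\begin{lem}
\label{roth}
Let $Y$ be a projective variety of dimension $r$ and $L$ an ample line bundle on $Y$, both defined over a number field $k$. Let $s$ be a nonzero section of $L$ over $\Qb$, and fix a $v$-adic metric on $L$. If $(y_i)$ is a generic sequence with $[k(y_i):\Q]\le d$, then
$$\limsup_{i}\frac{-\log\|s(y_i)\|_v}{h_L(y_i)}\le d(rd+1).$$
\end{lem}

\begin{proof}
We may replace $L$ and $s$ by powers. So assume that $Y$ is embedded in a projective space over $k$, that $L=\mathcal O(1)$, and that $s$ is given by a linear form. We may also assume that this form does not vanish identically on any $\Gal(\Qb/\Q)$-conjugate of $Y$. To arrange this, add to a high power of $s$ a general form vanishing on $Y$, and apply the Veronese embedding. Then $s$ vanishes at no $\Q$-conjugate of $y_i$ for large $i$.

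Passing to a subsequence, assume that each $y_i$ has exactly $d_0\le d$ conjugates over $\Q$. Regard them as linear forms in dual variables and multiply them. The product is a $\Q$-point $z_i$ of the projective space of forms of degree $d_0$. Evaluation at the coefficient vector of $s$ is a linear form $f$ on that space, and $f(z_i)\ne0$. The lemmas of Gauss and Gelfond give
\begin{equation}
\label{chow}
h(z_i)=d_0h(y_i)+O(1),\qquad
\lambda_i:=-\log\frac{|f(z_i)|_v}{\|z_i\|_v}\ge-\log\|s(y_i)\|_v-O(1).
\end{equation}

The $z_i$ lie in a closed set of dimension $\le rd_0$. After passing to a subsequence, they are generic in a variety $W$ of dimension $b$ with $1\le b\le rd$. It is defined over $\Q$, since its rational points are dense.

Let $B_n$ be the part of degree $n$ of the homogeneous coordinate ring of $W$ over $\Qb$, and let $q=\dim B_n$. Choose a basis $F_1,\dots,F_q$ of $B_n$ adapted to the filtration by the subspaces $f^aB_{n-a}$. Let $a_j$ be the largest $a$ with $F_j\in f^aB_{n-a}$. As $n\to\infty$,
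$$\sum_ja_j=\sum_{a=1}^n\dim B_{n-a}=(1+o(1))\frac{nq}{b+1}.$$
Embed $W$ in $\PP^{q-1}$ by a basis of $B_n$ defined over $\Q$. No hyperplane contains the image. So for fixed $n$ and large $i$ the subspace theorem gives
$$\Bigl(\sum_ja_j\Bigr)\lambda_i\le(q+1)\,n\,h(z_i)+O(1).$$
Letting first $i$ and then $n$ tend to infinity, we get $\limsup\lambda_i/h(z_i)\le b+1$. Now apply (\ref{chow}).
\end{proof}

For the rest of this section, $X$ is a normal projective variety of dimension $r$ over $K$ with very ample divisor $L$ and corresponding height $h$, and $D$ is an effective Cartier divisor on $X$. A {\sl cover} is a finite surjective morphism $\pi:Y\to X$ from a normal variety, defined over a number field $k\supset K$. A {\sl piece} of $\pi^*D$ is an open and closed subscheme $E$ of $(\pi^*D)_{\Qb}$. It is a Cartier divisor on $Y_{\Qb}$.

\begin{lem}
\label{section}
For every integer $A\ge1$ there is $c>0$, depending only on $X,L,D,A$, with the following property. Let $\pi$ be a cover of degree $N$ and $E$ a piece with $\pi_*E\le cND$. Then for some $n\ge1$ there is a nonzero section $s$ of $n\pi^*L$ with $\mathrm{div}(s)\ge nAE$.
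\end{lem}

\begin{proof}
Choose an integer $C\ge1$ such that $CL+D$ is globally generated. Filter the sections of $n\pi^*L$ by their order of vanishing along $E$. The line bundles of $E$ and $\pi^*D$ agree on $E$. Hence the sections we want form a subspace of codimension at most
$$\sum_{b=0}^{nA-1}h^0\bigl(E,\pi^*(nL-bD)\bigr).$$
The divisor $b(CL+D)+C(nA-b)L$ is globally generated, so its pullback has a section that vanishes at no associated point of $E$. Multiplication by this section shows that each term is at most $h^0(E,n(1+CA)\pi^*L)$. The codimension is therefore at most
$$cN\,A(1+CA)^{r-1}(L^{r-1}\cdot D)\frac{n^r}{(r-1)!}+O(n^{r-1}).$$
On the other hand $h^0(Y,n\pi^*L)=N(L^r)n^r/r!+O(n^{r-1})$. So any $c$ with $crA(1+CA)^{r-1}(L^{r-1}\cdot D)<(L^r)$ works.
\end{proof}

\begin{cor}
\label{pieces}
Let $\Omega\subset X(\C)$ be a connected open neighborhood of $D(\C)$. For all $d\ge1$ and $\eps>0$ there is $c>0$ with the following property.

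Let $\pi:Y\to X$ be a cover of degree $N$ such that every connected component of $\pi^{-1}(\Omega)$ has degree $\le cN$ over $\Omega$. Let $(y_i)$ be a generic sequence in $Y$ with $[k(y_i):\Q]\le d$, and let $p$ be a place of $\Q$. Then for all large $i$ and all absolute values $w$ above $p$,
$$\lambda_{D,w}(\pi(y_i))\le\eps\, h(\pi(y_i)).$$
\end{cor}

\begin{proof}
Take $A>d(rd+1)/\eps$ and $c$ as in Lemma \ref{section}. Suppose that the inequality fails for infinitely many $i$. The field $k$ has finitely many places above $p$. After passing to a subsequence and replacing the $y_i$ by conjugates over $k$, we may therefore assume that it fails for all $i$ at a single absolute value $v$.

The components of $\pi^{-1}(\Omega)$ cut $\pi^*D$ into disjoint pieces $E_j$. We have $\pi_*E_j=N_jD$, where $N_j\le cN$ is the degree of the $j$th component. Now $\lambda_{D,v}\circ\pi=\sum_j\lambda_{E_j,v}+O(1)$. Since the pieces are disjoint, $\min(\lambda_{E_j,v},\lambda_{E_{j'},v})$ is bounded for $j\ne j'$. Along a subsequence we thus have
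$$\lambda_{E_j,v}(y_i)\ge\eps\,h(\pi(y_i))-O(1)$$
for a fixed $j$. The section $s$ attached to $E_j$ by Lemma \ref{section} then satisfies $-\log\|s(y_i)\|_v\ge A\eps\,h_{n\pi^*L}(y_i)-O(1)$. This contradicts Lemma \ref{roth}.
\end{proof}

\section{Abelian schemes}
\label{AV}

Let $X$ be a normal projective variety over $K$ and $U\subset X$ a smooth dense open subset. Let $J\to U$ be a principally polarized abelian scheme of relative dimension $g\ge2$. Fix an odd prime $\ell$. In this section we assume that the geometric monodromy group $G^{\geo}$ of $T_\ell(J)$ is open in $\Sp_{2g}(\Z_\ell)$.

We use two lisse torsion-free $\Z_\ell$-sheaves on $U$:
\begin{itemize}
\item $\M_2$, the alternating forms on $T_\ell(J)$ with values in $\Z_\ell(1)$, modulo multiples of the Weil pairing $e$;
\item $\M_4$, the quartic forms on $T_\ell(J)$ with values in $\Z_\ell(2)$.
\end{itemize}
Let $M_2$ and $M_4$ be their stalks at a base point. The group $\pi_1(U)$ acts on them through $\GSp_{2g}(\Z_\ell)$, and scalars act trivially. Both $M_2\otimes\Q_\ell$ and $M_4\otimes\Q_\ell$ are nontrivial irreducible representations of $\Sp_{2g}$.

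\begin{lem}
\label{lift}
Let $(x_i)$ be a generic sequence in $U$ of points of degree $\le d$ whose fibers do not have big monodromy. Put $F_i=K(x_i,J_{x_i}[\ell])$, a field of degree at most $d'=d\cdot\#(\GL_{2g}(\F_\ell))$ over $\Q$. After passing to a subsequence, there exist $\M\in\{\M_2,\M_4\}$ with stalk $M$, a nonzero $P\in M$, and $\Gal(\Qb/F_i)$-invariant elements $P_i\in\M_{x_i}$ with the following property.

Let $U_n$ be the geometric connected component of the finite \'etale $U$-scheme $\M/\ell^n\M$ that contains $P\bmod\ell^n$. For each $n$ and all large $i$, the class of $P_i$ modulo $\ell^n$ is an $F_i$-point $y_i$ of $U_n$.
\end{lem}

\begin{proof}
By Faltings \cite{Faltings} and Bogomolov \cite{Bog}, the Lie algebra of the Galois image of $J_{x_i}$ is $\Q_\ell\oplus\h_i$, where $\h_i\subset\spp_{2g}$ acts semisimply. By assumption $\h_i\ne\spp_{2g}$. Lemma \ref{tensor} gives an element $P_i$ of the stalk of $\M_2$ or $\M_4$ that is annihilated by this Lie algebra and is not divisible by $\ell$. Every element of $\Gal(\Qb/F_i)$ acts by a matrix congruent to $1$ modulo $\ell$, and such a matrix is the exponential of its logarithm. Hence it fixes $P_i$.

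Transport the $P_i$ to the base point along paths in $U(\C)$. By compactness, a subsequence lies in one of $M_2,M_4$ and converges to an element $P$ not divisible by $\ell$.
\end{proof}

We keep this subsequence. The field of definition $k_n\supset K$ of $U_n$ lies in $F_i$ for large $i$, since $U_n$ is the only component through $y_i$. Let $\pi_n:Y_n\to X$ be the cover obtained by normalizing $X_{k_n}$ in $U_n$. The sequence $(y_i)$ is generic in $Y_n$, and $[k_n(y_i):\Q]\le d'$. The fiber of $\pi_n$ over the base point is the $G^{\geo}$-orbit $O_n$ of $P$ in $M/\ell^nM$.

\begin{lem}
\label{measure}
Let $\phi:M\to\Z_\ell$ be a nonzero linear form. Then
$$\max_{b\in\Z/\ell^n\Z}\frac{\#\{Q\in O_n\mid\phi(Q)=b\}}{\#(O_n)}\longrightarrow0\qquad(n\to\infty).$$
\end{lem}

\begin{proof}
The function $\sigma\mapsto\phi(\sigma P)$ is a nonzero matrix coefficient of a nontrivial irreducible representation. So it is a nonconstant regular function on $\Sp_{2g}$, and its fibers in $G^{\geo}$ have Haar measure zero. The image of the Haar probability measure of $G^{\geo}$ is therefore a measure on $\Z_\ell$ without atoms. By compactness, the masses of the balls $b+\ell^n\Z_\ell$ tend to zero uniformly. These masses are the ratios in question.
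\end{proof}

\begin{defn}
An effective Cartier divisor $D$ on $X$ has {\sl small monodromy} if $D(\C)$ has a connected open neighborhood $\Omega$ with the following property. In the first rational homology of a fiber over $\Omega\cap U(\C)$ there are linearly independent classes $\xi,\eta$ such that $\pi_1(\Omega\cap U(\C))$ fixes each of $\xi$ and $\xi\wedge\eta$ up to sign.
\end{defn}

\begin{thm}
\label{small}
Suppose that $D$ has small monodromy. Let $(x_i)$ be the subsequence given by Lemma \ref{lift}, let $p$ be a place of $\Q$, and let $\eps>0$. Then $\lambda_{D,w}(x_i)\le\eps\,h(x_i)$ for all large $i$ and all $w$ above $p$.
\end{thm}

\begin{proof}
Move the base point into $\Omega\cap U(\C)$. On $M_4$ put $\phi(Q)=Q(\xi)$. On $M_2$ put
$$\phi(Q)=g\,Q(\xi,\eta)-e(\xi,\eta)\,\mathrm{tr}(Q),$$
where $\mathrm{tr}$ is the invariant linear form on alternating forms with $\mathrm{tr}(e)=g$. The second $\phi$ is nonzero, because $\xi\wedge\eta$ has rank $2$ while the bivector defining $\mathrm{tr}$ has rank $2g>2$. After scaling, $\phi$ is in either case a nonzero linear form $M\to\Z_\ell$ that is fixed up to sign by $\pi_1(\Omega\cap U(\C))$.

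Since $X$ and $Y_n$ are normal, the connected components of $\pi_n^{-1}(\Omega)$ correspond to the orbits of this group on $O_n$, and their degrees are the sizes of the orbits. On each orbit $\phi$ takes at most two values. By Lemma \ref{measure}, the cover $\pi_n$ satisfies the hypothesis of Corollary \ref{pieces} for $d'$ and $\eps$ once $n$ is large.
\end{proof}

\section{Monodromy of hyperelliptic families}
\label{hyper}

Let $u$ be as in Theorem \ref{mainTWO} and let $r\ge2$. Let $U$ be the open subset of affine $r$-space where $(x-t_1)\cdots(x-t_r)u(x)$ has no multiple roots. Let $J\to U$ be the jacobian of the corresponding family of curves.

\begin{lem}
\label{dense}
The group $G^{\geo}$ is open in the symplectic group.
\end{lem}

\begin{proof}
We recall the classical argument. Join $t_1$ to each of the other finite branch points by arcs that meet only at $t_1$. The cycles $\delta_j$ over these arcs span the first homology, and $e(\delta_j,\delta_{j'})=\pm1$ for $j\ne j'$. Moving $t_1$ around the other end of the $j$th arc acts by the square of the transvection along $\delta_j$. So the Lie algebra of $G^{\geo}$ contains the rank one operators $v\mapsto e(v,\delta_j)\delta_j$. Over any extension field, a nonzero invariant subspace contains some $\delta_j$ and hence all of them. Now use the fact recalled in Section \ref{lie}.
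\end{proof}

Let $C_u$ be the smooth projective curve $y^2=u(x)$. If a disc $B\subset\PP^1(\C)$ contains all the $t_j$, and $r=2$ or $\infty\in B$, then $\prod(x-t_j)$ has a meromorphic square root outside $B$. Dividing $y$ by this root identifies the part of our curve over $\PP^1(\C)\setminus B$ with the corresponding part of $C_u$. The identification is unique up to the hyperelliptic involution, and locally it varies continuously with $t$.

\begin{lem}
\label{corner}
Blow up a point $(a,\dots,a)$ of $(\PP^1)^r$, where either $a=\infty$, or $r=2$ and $a\in R$. Then the exceptional divisor has small monodromy.
\end{lem}

\begin{proof}
Let $B$ be a small disc around $a$, and let $\Omega$ be the preimage of $B^r$. At least three points of $R$ lie outside $B$. Hence the part of $C_u$ over the complement of $B$ carries cycles $\xi,\eta$ with intersection number $1$. By the identification above they define independent classes on each fiber over $\Omega\cap U(\C)$, unique up to a common sign.
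\end{proof}

Now let $r=2$, and suppose that $\infty\in R\subset\PP^1(K)$. Then $U$ is the complement of the diagonal in $(\PP^1\setminus R)^2$. Let $X$ be the blow-up of $\PP^1\times\PP^1$ along $Z$. Write $E_a$ $(a\in R)$ for the exceptional curves and $D$ for the strict transform of the diagonal. The boundary $X\setminus U$ has simple normal crossings, and the only other boundary components that meet $D$ are the $E_a$.

\begin{lem}
\label{diagonal}
\begin{itemize}
\item[(i)] The local monodromy around $D$ is a nontrivial transvection. The local monodromy around each $E_a$ has finite order.
\item[(ii)] The divisors $D$ and $E_a$ have small monodromy.
\end{itemize}
\end{lem}

\begin{proof}
(i) At a general point of $D$ exactly two branch points collide, and the limit curve is irreducible with one node. Apply the Picard--Lefschetz formula. At a general point of $E_a$ the three branch points $a,t_1,t_2$ collide at the same speed. The stable limit consists of smooth curves of genera $1$ and $g-1$ meeting at one point. So the jacobian has potentially good reduction there.

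(ii) For $E_a$ this is Lemma \ref{corner}. Let $\varrho$ be the spherical distance on $\PP^1(\C)$. Near $D\cap E_a$ with $a$ finite, $D$ is defined by the function $(t_2-t_1)/(t_1-a)$, and similarly for $a=\infty$ in the coordinate $1/x$. Therefore $D(\C)$ has a connected open neighborhood $\Omega$ such that
$$\varrho(t_1,t_2)<\tfrac14\varrho(t_1,R)\qquad\text{on }\Omega\cap U(\C).$$
For such $t$, the disc $B_t$ with center $t_1$ and radius $\frac12\varrho(t_1,R)$ contains $t_1$ and $t_2$ and does not meet $R$. A lift of its boundary is a nonzero class $\delta\in H_1(C_t,\Q)$, defined up to sign.

The part of $C_t$ outside $B_t$ is $C_u$ with two discs removed. Its homology maps onto $\delta^{\perp}$, and this gives an isomorphism $\delta^{\perp}/\Q\delta\cong H_1(C_u,\Q)$, unique up to sign. So $\pi_1(\Omega\cap U(\C))$ acts by signs on $\Q\delta$ and on $\delta^{\perp}/\Q\delta$. The latter space has dimension $2g-2>0$. Take $\xi=\delta$ and any $\eta\in\delta^{\perp}\setminus\Q\delta$.
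\end{proof}

\section{Proof of main results}
\label{proofs}

\begin{proof}[Proof of Theorem \ref{mainGEN}]
Put $\kappa=d(rd+1)$ and $C=d(\kappa/\eps)^r$. If the theorem is false, there is a generic sequence $(x_i)$ of points of degree $\le d$ with
$$\lambda_{\alpha,v}(x_i)\ge\eps\,h(x_i),\qquad[G:G_{x_i}]>C.$$

Let $G(n)\subset G$ be the kernel of reduction modulo $\ell^n$. By a diagonal argument we may assume that, for each $n$, the open subgroup $H_n=G_{x_i}G(n)$ does not depend on $i$ for large $i$. The $H_n$ decrease. We claim that one of them has index $>C$.

Otherwise they stabilize at an open subgroup $H_\infty$. The Frattini subgroup of a compact $\ell$-adic Lie group is open \cite[Sect.\ 10.6]{Serre}, so that of $H_\infty$ contains $G(n)$ for large $n$. Then $G_{x_i}G(n)=H_\infty$ forces $G_{x_i}=H_\infty$, which has index $\le C$. This contradiction proves the claim.

Fix $n$ with $[G:H_n]>C$. For large $i$, the point $x_i$ lifts to a $K(x_i)$-point $y_i$ of the \'etale cover of $U$ attached to $H_n$. We may assume that all $y_i$ lie on the same geometric component. Its field of definition $k$ is contained in each $K(x_i)$. Since $[G:G^{\geo}H_n]\le[K(x_i):K]\le d$, this component has degree
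$$N=[G^{\geo}:G^{\geo}\cap H_n]\ge[G:H_n]/d>(\kappa/\eps)^r.$$

Let $\pi:Y\to X$ be the normalization of $X_k$ in this component, and put $L=\pi^*\mathcal O(1)$. The map $\pi$ is \'etale over $\alpha$. After passing to a subsequence, there is therefore a smooth point $\beta\in\pi^{-1}(\alpha)$ with $\lambda_{\beta,v}(y_i)\ge\eps\,h(x_i)-O(1)$.

Choose a rational number $\theta$ with $\kappa/\eps<\theta<N^{1/r}$, and let $b$ be large with $\theta b\in\Z$. We have $h^0(Y,L^{\otimes b})\ge(N+o(1))b^r/r!$. Vanishing to order $\theta b$ at $\beta$ imposes at most $(\theta^r+o(1))b^r/r!$ conditions. So some nonzero section $s$ of $L^{\otimes b}$ vanishes to that order, and
$$-\log\|s(y_i)\|_v\ge\theta\eps\,h_{L^{\otimes b}}(y_i)-O(1).$$
As $\theta\eps>\kappa$, this contradicts Lemma \ref{roth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainMANY}]
Let $X$ be the blow-up of $(\PP^1)^r$ at $(\infty,\dots,\infty)$, with exceptional divisor $D$. On $U$, an ample height $h$ of $X$ is $O(1+\max_jh(t_j))$. For the points under consideration $\lambda_{D,v}(t)=\log\min_j|t_j|_v+O(1)$. Hence $\lambda_{D,v}(t)\ge\eps'h(t)-O(1)$ for some fixed $\eps'>0$. By Lemmas \ref{dense} and \ref{corner} and Theorem \ref{small}, no generic sequence of such points consists of fibers without big monodromy.
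\end{proof}

\begin{proof}[Proof of Theorem \ref{mainTWO}(ii)]
Enlarge $K$ and $d$ so that $R\subset\PP^1(K)$, and move a point of $R$ to $\infty$ by a fractional linear transformation. This preserves the curves $C_t$ over $\Qb$, and it changes $\gamma$ and $h_0(t):=h(t_1)+h(t_2)$ by bounded functions. We are then in the setting of Lemma \ref{diagonal}. Fix a very ample divisor $L$ on $X$, with height $h$. There is a constant $C_1$ such that $h\le C_1h_0+O(1)$ on $U$.

Fix an odd prime $\ell$. Choose a finite set $S$ of places of $\Q$ that contains $\infty$ and the primes dividing $\#(\GL_{2g}(\F_\ell))$, among which are $2$ and $\ell$. Enlarge $S$ so that, over the ring of $S$-integers of $K$:
\begin{itemize}
\item $X$ has a smooth projective model $\mathcal X$ to which $L$ extends;
\item the closure of $X\setminus U$ is a relative simple normal crossings divisor, in which the closure $\mathcal D$ of $D$ meets no other components than the closures of the $E_a$;
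\item $J$ extends to an abelian scheme over the complement of this divisor.
\end{itemize}
Outside $S$ we use the Weil functions and metrics given by $\mathcal X$. Note that $S$ is chosen before any cover.

Suppose that the assertion is false. Then there is a generic sequence $(x_i)$ in $U$ of points of degree $\le d$ whose fibers do not have big monodromy and such that
\begin{equation}
\label{assume}
\gamma(x_i)\le(1-\eps)h_0(x_i)+O(1).
\end{equation}
By Lemma \ref{dense} we may pass to a subsequence as in Lemma \ref{lift}. We use the notation $P_i$, $F_i$, $y_i$, $O_n$ and $\pi_n:Y_n\to X$ of Section \ref{AV}. Let $A\ge1$ be an integer, to be chosen at the end.

\medskip
{\sl Step 1. The unramified part of $\pi_n^*D$ is a small piece.}
Let $E$ be the sum of the components of $\pi_n^{-1}(D)$ along which $\pi_n$ is unramified. It is defined over $k_n$. At a point of $D(\C)$ the local fundamental group of $U$ is abelian. So the loop $\tau$ around $D$ either fixes all points of a given orbit of this group or fixes none. Hence a ramified component never meets an unramified one, and $E$ is a piece.

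The degree of $E$ over $D$ is the number of points of $O_n$ fixed by $\tau$. By Lemma \ref{diagonal}(i), $\tau$ acts nontrivially on $M$. So there is a nonzero linear form on $M$ that factors through $\tau-1$, and it vanishes modulo $\ell^n$ at the fixed points. By Lemma \ref{measure}, their proportion in $O_n$ tends to zero.

Fix $n$ so large that Lemma \ref{section} applies to $E$ and $A$. We obtain $b\ge1$ and a nonzero section $s$ of $b\pi_n^*L$, defined over $k_n$, with $\mathrm{div}(s)\ge bAE$. From now on regard $\mathcal X$ as a scheme over the $S$-integers of $k_n$, and let $\mathcal Y$ be its normalization in $Y_n$. After multiplying $s$ by an integer, we may assume that it is regular on $\mathcal Y$.

\medskip
{\sl Step 2. Outside $S$, the points $y_i$ meet $\pi_n^*D$ only along $E$.}
Let $w$ be a place of $F_i$ not above $S$ at which $x_i$ reduces to a point $\bar x$ of $\mathcal D$. In the strict henselization of $\mathcal X$ at $\bar x$, let $z_1$ define $\mathcal D$. If $\bar x$ lies on the closure of some $E_a$, let $z_2$ define that closure. Otherwise omit $z_2$ and $\tau_2$ in what follows.

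The order of the profinite group $\GL_{2g}(\Z_\ell)$ is prime to the residue characteristic. By Abhyankar's lemma \cite[Exp.\ XIII, Sect.\ 5]{SGA}, the local monodromy group of $T_\ell(J)$ at $\bar x$ is therefore topologically generated by commuting inertia elements $\tau_1,\tau_2$ along $z_1=0$ and $z_2=0$. Moreover, a generator of the tame inertia group at $w$ acts as $\tau_1^{a_1}\tau_2^{a_2}$, where $a_j=\mathrm{ord}_w\,z_j(x_i)$.

This element fixes $P_i$. By Lemma \ref{diagonal}(i), $\tau_2$ has finite order and $\tau_1$ is unipotent. Since $a_1>0$, a positive power of $\tau_1$ fixes $P_i$. The stalk of $\M$ is torsion-free, so $\tau_1$ itself fixes $P_i$. It then fixes the whole local monodromy orbit of $P_i\bmod\ell^n$.

This means that every component of the preimage of $\mathcal D$ that passes through the reduction $\bar y$ of $y_i$ is unramified over $\mathcal D$. These components dominate $\mathcal D$, so they are closures of components of $E$. As $\mathcal Y$ is normal, $s/z_1^{bA}$ is regular at $\bar y$. Consequently
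\begin{equation}
\label{local}
-\log\|s(y_i)\|_w\ge bA\,\lambda_{D,w}(x_i).
\end{equation}
If $x_i$ does not reduce to a point of $\mathcal D$, the right side is zero and (\ref{local}) holds as well.

\medskip
{\sl Step 3. Summation over all places.}
Put $n_w=[F_{i,w}:\Q_w]/[F_i:\Q]$. For large $i$ we have $s(y_i)\ne0$, and then
$$\sum_wn_w\bigl(-\log\|s(y_i)\|_w\bigr)=b\,h(x_i)+O(1).$$
The terms above $S$ have sum bounded below. So (\ref{local}) gives
$$\sum_{w\nmid S}n_w\lambda_{D,w}(x_i)\le h(x_i)/A+O(1).$$
By Lemma \ref{diagonal}(ii) and Theorem \ref{small}, for large $i$ and every $w$ above $S$, each of the $2g+1$ numbers $\lambda_{D,w}(x_i)$ and $\lambda_{E_a,w}(x_i)$ is at most $h(x_i)/A$. Since $\sum_aE_a$ is the inverse image of $Z$, we also have
$$\sum_{w\nmid S}n_w\sum_{a\in R}\lambda_{E_a,w}(x_i)\le\gamma(x_i)+O(1).$$
Finally, $D+\sum_aE_a$ is the pullback of the diagonal, whose height is $h_0+O(1)$. Adding up, we get
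$$h_0(x_i)\le\gamma(x_i)+\frac{C_1\bigl(1+(2g+1)\#(S)\bigr)}{A}\,h_0(x_i)+O(1).$$
Choose $A$ so that the fraction is less than $\eps$. Since $h_0(x_i)\to\infty$, this contradicts (\ref{assume}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainTWO}(i)]
Let $t\in\Z^2$. By symmetry we may assume $h(t_1)\le h(t_2)$. The affine part of $Z$ lies on the divisors $t_1-t_2=0$ and $u(t_1)=0$, and $t$ is integral at every finite place. Hence
$$\gamma(t)\le\log|t_1-t_2|+O(1)\le h(t_2)+O(1),\qquad\gamma(t)\le m\,h(t_1)+O(1).$$
Add $m$ times the first inequality to the second. This gives
$$\gamma(t)\le\frac{m}{m+1}\bigl(h(t_1)+h(t_2)\bigr)+O(1).$$
So all but finitely many integer pairs satisfy the hypothesis of (ii) with $\eps=1/(m+2)$ and $d=[K:\Q]$.
\end{proof}

\section{Concluding remarks}
\label{conclude}

\begin{cor}
For fixed $u$ as in Theorem \ref{mainTWO}, the rings $\End(J_t)$ with $t\in\Z^2$ fall into finitely many isomorphism classes.
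\end{cor}

\begin{proof}
Off finitely many curves the ring is $\Z$. On the smooth locus of each of these curves, Theorem \ref{ct} shows that all but finitely many integer points have Galois image open in that of the generic point of the curve. At such a point the specialization map on endomorphism rings is an isomorphism after tensoring with $\Q$, by Faltings' theorem over finitely generated fields. Its cokernel is torsion-free in characteristic $0$, so it is an isomorphism.
\end{proof}

Big monodromy implies the Mumford--Tate conjecture for an abelian variety, and the Tate and Hodge conjectures for all its powers (see \cite[Sects.\ 4 and 9]{Z}). These conjectures therefore hold for the jacobians provided by Theorems \ref{mainTWO} and \ref{mainMANY}.

Theorem \ref{mainGEN} applies to the cohomology of any smooth projective family. At the points it covers, every Tate class on the fiber has finite orbit under the monodromy of the family. For example, fix a smooth surface of degree $\ge4$ in $\PP^3$ over $\Qb$. Outside a proper closed subset of the parameter space, every smooth surface defined over a field of bounded degree that lies within $H^{-\eps}$ of it has geometric Picard number $1$.

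We have not proved the higher-dimensional analogue of Theorem \ref{ct} in full. For the family $C_t$, Theorem \ref{mainTWO} leaves open the rational pairs for which $\gamma(t)$ is nearly as large as possible, and it does not bound the index of the Galois image. Moreover, the exceptional closed sets in all three theorems are not effective, because they come from the subspace theorem.

\begin{thebibliography}{99}

\bibitem{Andre} Y. Andr\'e, {\em $G$-functions and geometry}. Aspects of Math. E13, Vieweg, 1989.

\bibitem{BBU} G. Baldi, G. Binyamini, D. Urbanik, {\em Algebraic Hodge generic points are dense}. arXiv:2606.08882.

\bibitem{BP} Yu. Bilu, P. Parent, {\em Serre's uniformity problem in the split Cartan case}. Ann. of Math. {\bf 173} (2011), 569--584.

\bibitem{Bog} F. A. Bogomolov, {\em Sur l'alg\'ebricit\'e des repr\'esentations $\ell$-adiques}. C. R. Acad. Sci. Paris {\bf 290} (1980), 701--703.

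\bibitem{BG} E. Bombieri, W. Gubler, {\em Heights in Diophantine geometry}. Cambridge University Press, 2006.

\bibitem{CM} A. Cadoret, B. Moonen, {\em Integral and adelic aspects of the Mumford--Tate conjecture}. J. Inst. Math. Jussieu {\bf 19} (2020), 869--890.

\bibitem{CT} A. Cadoret, A. Tamagawa, {\em A uniform open image theorem for $\ell$-adic representations}, I and II. Duke Math. J. {\bf 161} (2012), 2605--2634; {\bf 162} (2013), 2301--2344.

\bibitem{CZ} P. Corvaja, U. Zannier, {\em On integral points on surfaces}. Ann. of Math. {\bf 160} (2004), 705--726.

\bibitem{DO} C. Daw, M. Orr, {\em The large Galois orbits conjecture under multiplicative degeneration}. arXiv:2306.13463.

\bibitem{Faltings} G. Faltings, {\em Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}. Invent. Math. {\bf 73} (1983), 349--366.

\bibitem{FW} G. Faltings, G. W\"ustholz, {\em Diophantine approximations on projective spaces}. Invent. Math. {\bf 116} (1994), 109--138.

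\bibitem{SGA} A. Grothendieck et al., {\em Rev\^etements \'etales et groupe fondamental} (SGA 1). Lecture Notes in Math. {\bf 224}, Springer, 1971.

\bibitem{GQS} V. Guillemin, D. Quillen, S. Sternberg, {\em The classification of the irreducible complex algebras of infinite type}. J. Analyse Math. {\bf 18} (1967), 107--112.

\bibitem{Hall} C. Hall, {\em An open-image theorem for a general class of abelian varieties}, with an appendix by E. Kowalski. Bull. London Math. Soc. {\bf 43} (2011), 703--711.

\bibitem{LSTX} A. Landesman, A. Swaminathan, J. Tao, Y. Xu, {\em Surjectivity of Galois representations in rational families of abelian varieties}. arXiv:1608.05371.

\bibitem{LP} M. Larsen, R. Pink, {\em Abelian varieties, $\ell$-adic representations, and $\ell$-independence}. Math. Ann. {\bf 302} (1995), 561--579.

\bibitem{Levin} A. Levin, {\em Variations on a theme of Runge: effective determination of integral points on certain varieties}. J. Th\'eor. Nombres Bordeaux {\bf 20} (2008), 385--417.

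\bibitem{MR} D. McKinnon, M. Roth, {\em Seshadri constants, Diophantine approximation, and Roth's theorem for arbitrary varieties}. Invent. Math. {\bf 200} (2015), 513--583.

\bibitem{Serre} J.-P. Serre, {\em Lectures on the Mordell--Weil theorem}. Aspects of Math. E15, Vieweg, 1989.

\bibitem{Z} Yu. G. Zarhin, {\em Two-dimensional families of hyperelliptic jacobians with big monodromy}. Trans. Amer. Math. Soc. {\bf 368} (2016), 3651--3672.

\bibitem{Zywina} D. Zywina, {\em Families of abelian varieties and large Galois images}. arXiv:1910.14174.

\end{thebibliography}

\end{document}
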